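\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BR}{\bar{\mathbb{R}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Br\o ndsted-Rockafellar property and topological degree for
  non-monotone operators in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We extend the existence theory of operators of monotone type to
  arbitrary real Banach spaces. Weak compactness is replaced by a
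  condition on the operator: its graph contains no bounded sequence
  with $\inner{x_n-x_m}{x_m^*}\geq\delta>0$ for all $n<m$. For bounded
  upper semicontinuous operators with convex values satisfying this
  condition, monotone or not, we solve variational inequalities up to
  an arbitrarily small perturbation, prove the strict Br\o
  ndsted-Rockafellar property, and show that exactly one topological
  degree satisfies Browder's axioms. A maximal monotone operator of
  Gossez type (D) may be added to the operator. The condition is sharp:
  a maximal monotone operator whose domain has an interior point
  satisfies it if and only if it is of type (D).
  \\
  \\
  2020 Mathematics Subject Classification: 47H05, 47H11, 47J20, 49J52.
  \\
  \\
  Key words: Br\o ndsted-Rockafellar property, topological degree,
  maximal monotone operator, type (D), non-reflexive Banach space.
\end{abstract}

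\section{Introduction}

Let $X\neq\{0\}$ be a real Banach space, with dual $X^*$ and bidual
$X^{**}\supset X$. Both pairings are written $\inner{\cdot}{\cdot}$. An
operator $T:X\tos X^*$ is identified with its graph, and $D(T)$, $R(T)$
are its domain and range. It is \emph{monotone} if
$\inner{x-y}{x^*-y^*}\geq0$ for all $(x,x^*),(y,y^*)\in T$, and
\emph{maximal monotone} if, in addition, it has no proper monotone
extension. In that case its Fitzpatrick function~\cite{Fitz}
\[
\varphi_T(x,x^*)=\sup_{(y,y^*)\in T}\;
\inner{x}{y^*}+\inner{y}{x^*}-\inner{y}{y^*}
\]
is convex and lower semicontinuous, majorizes the duality product, and
equals it exactly on $T$.

We say that an operator $T$, monotone or not, has the \emph{strict Br\o
  ndsted-Rockafellar property} if, whenever $\eta>\eps\geq0$,
$\lambda>0$ and
\begin{equation}\label{eq:enl}
  \inner{x-y}{x^*-y^*}\geq-\eps\qquad\forall (y,y^*)\in T,
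\end{equation}
there is $(\bar x,\bar x^*)\in T$ with $\norm{\bar x-x}<\lambda$ and
$\norm{\bar x^*-x^*}<\eta/\lambda$. Subdifferentials have this
property~\cite{BR}. Marques Alves and Svaiter found a much more general
sufficient condition.

\begin{theorem}[\mbox{\cite[Theorem 4.2]{MAS08}}]\label{th:mas}
  Let $h:X\times X^*\to\BR$ be proper, convex and lower semicontinuous,
  with
  \begin{equation}\label{eq:hh}
    h(x,x^*)\geq\inner{x}{x^*},\qquad
    h^*(x^*,x^{**})\geq\inner{x^*}{x^{**}}
  \end{equation}
  for all $x\in X$, $x^*\in X^*$, $x^{**}\in X^{**}$. Then
  $T=\{(x,x^*)\;|\;h(x,x^*)=\inner{x}{x^*}\}$ is maximal monotone and
  has the strict Br\o ndsted-Rockafellar property, and $\varphi_T$
  also satisfies~\eqref{eq:hh}.
\end{theorem}

They later identified these operators with those of Gossez type
(D)~\cite{Gos71}. The reader may take the next result as the definition
of that class.

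\begin{theorem}[\mbox{\cite[Theorem 4.4]{MAS10}}]\label{th:D}
  A maximal monotone operator $T$ is of type (D) if and only if
  $\varphi_T$ satisfies~\eqref{eq:hh}, and if and only if
  \begin{equation}\label{eq:ni}
    \inf_{(y,y^*)\in T}\inner{y^*-x^*}{y-x^{**}}\leq0
    \qquad\forall (x^*,x^{**})\in X^*\times X^{**}.
  \end{equation}
\end{theorem}

Maximality alone is not a workable hypothesis outside reflexive spaces.
This has been known since Gossez's example~\cite{Gos72}, and is
confirmed by the recent counterexamples to Rockafellar's sum
conjecture~\cite{Yang,Bot}. Type (D) is the usual substitute, but it
leaves two questions.

First, in reflexive spaces the existence theory goes far beyond
monotonicity. It covers Brezis' pseudomonotone
operators~\cite{Brezis68}, and its most flexible tool is the degree of
Skrypnik and Browder~\cite{Skr,Browder}. These theories rest on weak
compactness, while Theorem~\ref{th:mas} rests on convexity. What can be
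done with neither? The degree theories for non-reflexive spaces that we
know of~\cite{Tienari,WCO,ChenCho} assume a compactness condition of
type $(S_+)$, or place the domain of the operator in a dual space.

Second, conditions \eqref{eq:hh} and \eqref{eq:ni} involve $X^{**}$,
and the other known characterizations of type (D) (see
\cite{MAS10,BBWY,SimFaces}) are mostly solvability or maximality
properties. Which configuration of points in the graph prevents an
operator from being of type (D)?

One notion answers both questions. A \emph{descent} of $A:X\tos X^*$ is
a bounded sequence $(x_n,x_n^*)$ in $A$ such that, for some $\delta>0$,
\begin{equation}\label{eq:desc}
  \inner{x_n-x_m}{x_m^*}\geq\delta\qquad\mbox{for all } n<m.
\end{equation}
The subdifferential of a proper lower semicontinuous convex function
$f$ has no descents, since \eqref{eq:desc} would give
$f(x_m)\leq f(x_n)-\delta$, and $f$ is bounded below on bounded sets.
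Gossez's operator $G:\ell^1\to\ell^\infty$,
$(Gx)_n=\sum_{k>n}x_k-\sum_{k<n}x_k$, has the descent $(e_n,Ge_n)$. In
a reflexive space, a bounded map has no descents exactly when it is
quasimonotone in the sense of Hess~\cite{Hess}, a class which contains
the bounded pseudomonotone and $(S_+)$ maps.

Let $A$ be a bounded upper semicontinuous operator with convex values
and no descents, in any Banach space. We prove the following.
\begin{enumerate}
\item The variational inequality for $A$ on a bounded closed convex set
  has an exact solution after an arbitrarily small perturbation
  (Theorem~\ref{th:vi}). This is a principle of Ekeland type~\cite{Eke}
  for operators which have no potential.
\item If $T$ is of type (D), then $T+A$ has the strict Br\o
  ndsted-Rockafellar property, and has dense range if it is coercive
  (Corollary~\ref{cr:br}).
\item There is exactly one degree for such operators $A$ satisfying
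  Browder's axioms, and it extends to the sums $T+A$
  (Theorem~\ref{th:deg} and Corollary~\ref{cr:deg}).
\item A maximal monotone operator whose domain has an interior point is
  of type (D) if and only if it has no descents (Theorem~\ref{th:char}).
\end{enumerate}
The perturbation in item 1 is unavoidable: by James' theorem, it is
needed for some constant operator on the unit ball of every
non-reflexive space. The interior point in item 4 is needed too
(Proposition~\ref{pr:ex}).

Some of our tools have classical relatives. Absence of descents is a
one-sided form of Grothendieck's double limit condition~\cite{Gro}. The
perturbation in Theorem~\ref{th:key} is a series in the manner of
Borwein and Preiss~\cite{BP}, and the map $g$ in that theorem is built
like a pseudo-gradient of Palais~\cite{Palais}. For bounded linear
monotone operators, item 4 is close to the characterization of type (D)
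by Bauschke and Borwein~\cite{BB}.

Section~\ref{sec:basic} fixes the notation and lists the known results
that we use. Section~\ref{sec:prel} contains the technical core,
Theorem~\ref{th:key}. The main results are proved in
Section~\ref{sec:main}. Section~\ref{sec:ex} gives the example just
mentioned and an application to non-variational equations of minimal
surface type.

\section{Basic Results and Notation}\label{sec:basic}

The closed unit balls of $X$ and $X^*$ are $B_X$ and $B_{X^*}$, and
$J=\partial\frac12\norm{\cdot}^2$ is the duality mapping. An operator
is \emph{bounded} if its graph is a bounded set, and \emph{closed} if
its graph is closed in the strong$\times$weak$^*$ topology. We shall
often use that $\inner{x_i}{x_i^*}\to\inner{x}{x^*}$ if $x_i\to x$
strongly and the bounded net $x_i^*$ converges weak$^*$ to $x^*$.

Let $S\subset X$ be closed and bounded. We write $A\in\Q(S)$ if $A(x)$
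is nonempty and convex for every $x\in S$, and the restriction of $A$
to $S$ is bounded, closed and has no descents. A \emph{homotopy} on $S$
is a bounded set $H\subset[0,1]\times S\times X^*$ such that
\begin{itemize}
\item $H$ is closed, $X^*$ having the weak$^*$ topology;
\item every section $H_t(x)=\{x^*\;|\;(t,x,x^*)\in H\}$, $t\in[0,1]$,
  $x\in S$, is nonempty and convex;
\item the operator $\bigcup_t H_t$ has no descents.
\end{itemize}
Each $A\in\Q(S)$ is regarded as a constant homotopy.

We need Fenchel's duality formula in the following form.

\begin{theorem}[\cite{Roc66}]\label{th:fen}
  If $f,g$ are proper convex functions on a Banach space and $g$ is
  continuous at a point where both are finite, then
  $(f+g)^*(x^*)=\min_{y^*}f^*(x^*-y^*)+g^*(y^*)$.
\end{theorem}

A maximal monotone operator has convex values, and by maximality its
restriction to a closed set on which it is bounded is closed. We also
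use three deeper facts.

\begin{theorem}\label{th:facts}
  Let $T:X\tos X^*$ be maximal monotone.
  \begin{enumerate}
  \item {\rm(Debrunner and Flor \cite{DF})} If $R(T)$ is bounded, then
    $D(T)=X$.
  \item {\rm(Rockafellar \cite{Roc69})} If $\inte D(T)\neq\emptyset$,
    then $\overline{D(T)}$ is convex, its interior is $\inte D(T)$, and
    $T$ is locally bounded at each point of $\inte D(T)$.
  \item {\rm(Simons \cite[Theorem 37.1]{Simons})} Let $T$ be of type
    (D) and let $V\subset X^*$ be an open convex set which meets
    $R(T)$. If $x^*\in V$ and $\inner{x-y}{x^*-y^*}\geq0$ for all
    $(y,y^*)\in T$ with $y^*\in V$, then $(x,x^*)\in T$.
  \end{enumerate}
\end{theorem}

A map is \emph{compact} if it is continuous and has relatively compact
range. For $\Omega\subset X$ bounded and open, and
$g:\overline\Omega\to X$ compact without fixed points on
$\partial\Omega$, let $d(g,\Omega)$ be the Leray-Schauder degree of
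$I-g$ at $0$.

\begin{theorem}[\mbox{\cite{AW}, \cite[\S8]{Dei}}]\label{th:ls}
  The function $d$ is the only integer-valued function which is
  additive with respect to $\Omega$, is invariant under compact
  homotopies without fixed points on $\partial\Omega$, and equals $1$
  when $g$ is a constant belonging to $\Omega$. It depends only on the
  values of $g$ on $\partial\Omega$. It is odd if $0\in\Omega=-\Omega$
  and $g$ is odd on $\partial\Omega$.
\end{theorem}

A bounded continuous map from a closed set into a finite-dimensional
subspace has an extension of the same kind, by Tietze's theorem. Such
extensions will be taken without comment.

\section{Preliminary Results}\label{sec:prel}

We first relate descents to the second inequality in~\eqref{eq:hh}.

\begin{lemma}\label{lm:net}
  A bounded operator $A$ has no descents if and only if
  \begin{equation}\label{eq:lsc}
    \liminf_i\;\inner{x_i}{x_i^*}\geq\inner{x^*}{x^{**}}
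  \end{equation}
  for every net $(x_i,x_i^*)$ in $A$ which converges to $(x^{**},x^*)$
  in the topology $\sigma(X^{**},X^*)\times\sigma(X^*,X)$.
\end{lemma}
\begin{proof}
  Given a descent, take a subnet which converges to some
  $(x^{**},x^*)$ and along which $\inner{x_m}{x_m^*}$ tends to some
  $c$. Passing to the limit in \eqref{eq:desc}, first in $m$ and then
  in $n$, we get $\inner{x^*}{x^{**}}\geq c+\delta$. So \eqref{eq:lsc}
  fails.

  Conversely, suppose that \eqref{eq:lsc} fails. After passing to a
  subnet, there are $c\in\R$ and $\delta>0$ such that
  $\inner{x_i}{x_i^*}<c$ and $\inner{x_i}{x^*}>c+\delta$ for all $i$.
  Given $i_1,\dots,i_{m-1}$, the convergence of $x_i^*$ provides $i_m$
  with $\inner{x_{i_n}}{x_{i_m}^*}>c+\delta$ for all $n<m$. This
  defines a descent.
\end{proof}

\begin{proposition}\label{pr:class}
  Let $S\subset X$ be closed and bounded.
  \begin{enumerate}
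  \item If $A,B$ are bounded and have no descents, then neither has
    \[
    \{(x,su^*+tv^*)\;|\;s,t\in[0,1],\;u^*\in A(x),\;v^*\in B(x)\}.
    \]
    The class $\Q(S)$ is stable under sums and nonnegative multiples.
    If $A,B\in\Q(S)$ and $H$ is a homotopy on $S$, then $(1-t)A+tB$
    and $H_t+A$ are homotopies on $S$.
  \item If $f:X\to\R$ is convex and Lipschitz on bounded sets, then
    $\partial f\in\Q(S)$. In particular, constant operators belong to
    $\Q(S)$.
  \item If $g:[0,1]\times S\to X$ is compact, then $J(x-g(t,x))$ is a
    homotopy on $S$.
  \item An operator of type (D) has no descents.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For item 1, given a net $(x_i,s_iu_i^*+t_iv_i^*)$, pass to a subnet
  along which $s_i$, $t_i$ converge and $u_i^*$, $v_i^*$ converge
  weak$^*$. Adding the inequalities \eqref{eq:lsc} for $A$ and $B$, we
  obtain \eqref{eq:lsc} for the combination. The same passage to a
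  subnet shows that the sums in the statement are closed.

  In item 2, $\partial f$ is closed and bounded over $S$, with nonempty
  convex values. We saw in the Introduction that it has no descents.

  In item 3 only the absence of descents needs proof. Suppose that
  $(x_n,x_n^*)$ satisfies \eqref{eq:desc}, with $x_n^*\in J(x_n-g_n)$
  and $g_n$ in the range of $g$. After passing to a subsequence,
  $\norm{g_n-g_m}\,\norm{x_m^*}\leq\delta/2$ for all $n,m$. Then
  $(x_n-g_n,x_n^*)$ is a descent of $J$, contrary to item 2.

  For item 4, the definition of $\varphi_T$ gives
  $\varphi_T^*(y^*,y)\leq\inner{y}{y^*}$ for $(y,y^*)\in T$. As
  $\varphi_T^*$ is weak$^*$ lower semicontinuous, a convergent net in a
  bounded part of $T$ satisfies
  \[
  \liminf_i\;\inner{x_i}{x_i^*}\geq\varphi_T^*(x^*,x^{**})
  \geq\inner{x^*}{x^{**}}.
  \]
  Now apply Lemma~\ref{lm:net}.
\end{proof}

The next theorem is the source of all our results. It says that a small
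convex perturbation, adapted to the operator, restores the compactness
which the space lacks.

\begin{theorem}\label{th:key}
  Let $K\subset X$ be convex, $S\subset K$ closed and bounded, $H$ a
  homotopy on $S$, $F\subset X$ a finite-dimensional subspace, and
  $\eps>0$. There exists $P:X\tos X^*$, belonging to $\Q(S')$ for every
  closed bounded $S'$, such that $R(P)\subset\eps B_{X^*}$,
  \begin{equation}\label{eq:sign}
    \inner{x-z}{p}\geq0\qquad\forall (x,p)\in P,\ \forall z\in K\cap F,
  \end{equation}
  and one of the following holds.
  \begin{enumerate}
  \item[(a)] There are $t\in[0,1]$, $x\in S$ and $x^*\in H_t(x)+P(x)$
    with $\inner{y-x}{x^*}\geq0$ for all $y\in K$.
  \item[(b)] There are a finite set $Z\subset K$, $\eta>0$ and a
    continuous map $g:[0,1]\times S\to\conv Z$ such that
    \[
    \inner{x-g(t,x)}{x^*}\geq\eta\qquad
    \forall t\in[0,1],\ x\in S,\ x^*\in H_t(x)+P(x).
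    \]
  \end{enumerate}
  If $K=X$, then $P$ can be taken odd.
\end{theorem}
\begin{proof}
  We may assume $S\neq\emptyset$. Let $\eps_j=2^{-j}\eps$, $F_0=F$ and
  $A_0=\bigcup_tH_t$. We define inductively finite sets $Z_j\subset S$,
  finite-dimensional subspaces $F_j$, and bounded operators $A_j$ on $S$
  without descents.

  Given $A_{j-1}$, there is a nonempty finite set $Z_j\subset S$ such
  that
  \begin{equation}\label{eq:Zj}
    \min_{z\in Z_j}\inner{z-x}{u^*}<\frac{\eps_j}{j}
    \qquad\forall (x,u^*)\in A_{j-1}.
  \end{equation}
  Indeed, otherwise we could start at any $(x_1,x_1^*)\in A_{j-1}$ and
  choose each $(x_m,x_m^*)\in A_{j-1}$ so as to violate \eqref{eq:Zj}
  for the set $\{x_1,\dots,x_{m-1}\}$. This would be a descent. Put
  \[
  F_j=\mathrm{span}(F_{j-1}\cup Z_j),\qquad
  f_j=\dist(\cdot,K\cap F_j),\qquad
  A_j=A_{j-1}+\eps_j\,\partial f_j.
  \]
  By Proposition~\ref{pr:class}, $A_j$ is bounded and has no descents.
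  The function $f_j$ is convex and $1$-Lipschitz, and every
  $n_j\in\partial f_j(x)$ satisfies
  \begin{equation}\label{eq:nj}
    \norm{n_j}\leq1,\qquad
    \inner{x-z}{n_j}\geq f_j(x)\quad\forall z\in K\cap F_j.
  \end{equation}
  Define
  \[
  P(x)=\Big\{\sum_{j\geq1}\eps_jn_j\;\Big|\;
  n_j\in\partial f_j(x)\mbox{ for all }j\Big\}.
  \]
  Its values are nonempty, convex and contained in $\eps B_{X^*}$, and
  \eqref{eq:sign} follows from \eqref{eq:nj}. It is closed, since
  $(B_{X^*})^{\N}$ is compact and the series converges uniformly. It
  has no descents, being contained in the subdifferential of the
  Lipschitz convex function $\sum_j\eps_jf_j$. If $K=X$, the $f_j$ are
  even and $P$ is odd. By Proposition~\ref{pr:class}, $H_t+P$ is a
  homotopy on $S$. We distinguish two cases.

  \medskip\noindent\emph{Case 1: for every pair $i=(Z,\eta)$, with
    $Z\subset K$ finite and $\eta>0$, there are $t_i$, $x_i\in S$ and
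    $x_i^*\in H_{t_i}(x_i)+P(x_i)$ such that}
  \begin{equation}\label{eq:app}
    \inner{z-x_i}{x_i^*}\geq-\eta\qquad\forall z\in Z.
  \end{equation}
  Order the pairs by increasing $Z$ and decreasing $\eta$. Fix $j$, and
  let $Z\supset Z_j$ and $\eta\leq\eps_j/j$. Write
  \[
  x_i^*=u^*+\sum_{k\geq j}\eps_kn_k,\qquad
  (x_i,u^*)\in A_{j-1},\quad n_k\in\partial f_k(x_i).
  \]
  Since $Z_j\subset K\cap F_k$ for $k\geq j$, \eqref{eq:nj} and
  \eqref{eq:app} give
  \[
  \inner{z-x_i}{u^*}\geq-\eta+\eps_jf_j(x_i)\qquad\forall z\in Z_j.
  \]
  Comparing with \eqref{eq:Zj}, we get $f_j(x_i)<2/j$. Thus $x_i$ is
  eventually within $2/j$ of a bounded subset of the finite-dimensional
  space $F_j$. Hence it eventually lies in a fixed finite union of
  balls of radius $3/j$.

  Pass to a universal subnet. For every $j$, the points $x_i$ now lie
  eventually in a single ball of radius $3/j$. So they form a Cauchy
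  net, and converge strongly to some $x\in S$. Moreover $t_i\to t$ and
  $x_i^*\to x^*$ weak$^*$, for some $t$ and $x^*$. By closedness,
  $x^*\in H_t(x)+P(x)$, and the limit in \eqref{eq:app} gives (a).

  \medskip\noindent\emph{Case 2: otherwise.} There are a finite set
  $Z\subset K$ and $\eta>0$ such that
  $\max_{z\in Z}\inner{x-z}{x^*}>\eta$ whenever
  $x^*\in H_t(x)+P(x)$. For fixed $(t,x)$ the set $H_t(x)+P(x)$ is
  convex and weak$^*$ compact. By the minimax theorem, $(t,x)$ belongs,
  for some $z\in\conv Z$, to
  \[
  W_z=\{(t,x)\in[0,1]\times S\;|\;\inner{x-z}{x^*}>\eta\ \
  \forall x^*\in H_t(x)+P(x)\}.
  \]
  Each $W_z$ is open in $[0,1]\times S$, because $H_t+P$ is bounded and
  closed. Take a locally finite partition of unity $\{\psi_z\}$
  subordinate to this cover. Then $g=\sum_z\psi_z\,z$ satisfies (b).
\end{proof}

Call $g:S\to X$ a \emph{guide} of $A$ on $S$ if it is continuous,
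bounded, takes values in a finite-dimensional subspace, and
\[
\inf\{\inner{x-g(x)}{x^*}\;|\;x\in S,\ x^*\in A(x)\}>0.
\]
A guide has no fixed points, and a convex combination of guides is a
guide. Hence all guides of $A$ on $\partial\Omega$ have the same degree
$d(g,\Omega)$. When $K=X$, alternative (a) means $x^*=0$. So it is
excluded if $\eps<\inf\{\norm{x^*}\;|\;(t,x,x^*)\in H\}$, and then
$g(t,\cdot)$ is a guide of $H_t+P$ for every $t$.

\begin{corollary}\label{cr:guide}
  Let $\Omega$ be bounded and open, and let $H$ be a homotopy on
  $\partial\Omega$ with $\inf\{\norm{x^*}\;|\;(t,x,x^*)\in H\}>0$. If
  $g_0$, $g_1$ are guides of $H_0$, $H_1$ on $\partial\Omega$, then
  $d(g_0,\Omega)=d(g_1,\Omega)$.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{th:key} with $K=X$, $S=\partial\Omega$, $\eps$
  smaller than the infimum above, and $F$ containing the ranges of
  $g_0$ and $g_1$. We obtain $P$ and $g$ as in (b). By \eqref{eq:sign},
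  $g_0$ is still a guide of $H_0+P$, and $g_1$ of $H_1+P$. Therefore
  \[
  d(g_0,\Omega)=d(g(0,\cdot),\Omega)=d(g(1,\cdot),\Omega)
  =d(g_1,\Omega).\qedhere
  \]
\end{proof}

An operator of type (D) may be unbounded and have empty values. We bring
it into the classes $\Q(S)$ by a truncation, which is a parallel sum
with the subdifferential of $M\norm{\cdot}$ (compare~\cite{BL}).

\begin{proposition}\label{pr:trunc}
  Let $T$ be of type (D) and $M>\dist(0,R(T))$. There is a monotone
  operator $T_M$, belonging to $\Q(S)$ for every closed bounded $S$,
  such that
  \begin{equation}\label{eq:trunc}
    (x,x^*)\in T_M\iff(x,x^*)\in T\qquad\mbox{whenever }\norm{x^*}<M.
  \end{equation}
\end{proposition}
\begin{proof}
  Define the convex function
  \[
  k(x,x^*)=\inf_{w\in X}\;\varphi_T(x-w,x^*)+M\norm{w}
  \qquad\mbox{if }\norm{x^*}\leq M,
  \]
  and $k(x,x^*)=\infty$ otherwise. It is proper and majorizes the
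  duality product. Let $\iota$ be the indicator function of
  $X\times MB_{X^*}$, which is continuous at a point of $T$. Direct
  calculation gives $k^*(x^*,x^{**})=\infty$ if $\norm{x^*}>M$. If
  $\norm{x^*}\leq M$, Theorems~\ref{th:fen} and~\ref{th:D} give
  \begin{align*}
    k^*(x^*,x^{**})&=(\varphi_T+\iota)^*(x^*,x^{**})\\
    &=\min_{w^{**}\in X^{**}}\varphi_T^*(x^*,x^{**}-w^{**})
    +M\norm{w^{**}}\;\geq\;\inner{x^*}{x^{**}}.
  \end{align*}
  So the lower semicontinuous hull $h$ of $k$ satisfies \eqref{eq:hh}.
  Let $T_M$ be the set where $h$ equals the duality product. By
  Theorems~\ref{th:mas} and~\ref{th:D}, $T_M$ is maximal monotone of
  type (D). Its range lies in $MB_{X^*}$, so $D(T_M)=X$ by
  Theorem~\ref{th:facts}. By Proposition~\ref{pr:class}, item 4,
  $T_M\in\Q(S)$.

  Let $\norm{x^*}<M$. If $(x,x^*)\in T$, then
  $h(x,x^*)\leq\varphi_T(x,x^*)=\inner{x}{x^*}$, so $(x,x^*)\in T_M$.
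  If $(x,x^*)\in T_M$, there are $w_n\in X$ and $(x_n,x_n^*)\to(x,x^*)$
  such that
  \[
  \varphi_T(x_n-w_n,x_n^*)+M\norm{w_n}-\inner{x_n}{x_n^*}\to0.
  \]
  This quantity is at least $(M-\norm{x_n^*})\norm{w_n}$. Hence
  $w_n\to0$, so $\varphi_T(x,x^*)\leq\inner{x}{x^*}$ and
  $(x,x^*)\in T$.
\end{proof}

\section{Main Results}\label{sec:main}

We begin with variational inequalities.

\begin{theorem}\label{th:vi}
  Let $K\subset X$ be nonempty, bounded, closed and convex, let
  $A\in\Q(K)$ and $\eps>0$.
  \begin{enumerate}
  \item There are $x\in K$, $x^*\in A(x)$ and $p\in\eps B_{X^*}$ such
    that
    \begin{equation}\label{eq:vi}
      \inner{y-x}{x^*+p}\geq0\qquad\forall y\in K.
    \end{equation}
  \item If $T$ is of type (D) and $D(T)\cap\inte K\neq\emptyset$, the
    same holds with $x^*\in T(x)+A(x)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Apply Theorem~\ref{th:key} with $S=K$, $F=\{0\}$ and the constant
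  homotopy $A$. In alternative (b), $g(0,\cdot)$ would map $\conv Z$
  continuously into itself without a fixed point, contrary to Brouwer's
  theorem. So (a) holds, which is item 1.

  For item 2, take $(x_0,x_0^*)\in T$ and $\rho>0$ with
  $x_0+\rho B_X\subset K$. Let $L$ bound the norms of the elements of
  $A(K)$, and choose
  \[
  M>\norm{x_0^*}+L+\eps+\rho^{-1}(\norm{x_0^*}+L+\eps)\,
  \mathrm{diam}\,K.
  \]
  Item 1, applied to $T_M+A$, gives $x\in K$, $u^*\in T_M(x)$,
  $a^*\in A(x)$ and $p\in\eps B_{X^*}$ such that $v^*=u^*+a^*+p$
  satisfies $\inner{y-x}{v^*}\geq0$ for all $y\in K$. Take
  $y\in x_0+\rho B_X$. Since $T_M$ is monotone and contains
  $(x_0,x_0^*)$,
  \[
  \rho\norm{v^*}\leq\inner{x_0-x}{v^*}\leq\inner{x_0-x}{x_0^*+a^*+p}
  \leq(\norm{x_0^*}+L+\eps)\,\mathrm{diam}\,K.
  \]
  Thus $\norm{u^*}<M$, and $u^*\in T(x)$ by \eqref{eq:trunc}.
\end{proof}

If the point $x$ in \eqref{eq:vi} is interior to $K$, then $x^*=-p$.
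This gives the following corollary.

\begin{corollary}\label{cr:br}
  Let $T$ be of type (D) and let $A\in\Q(S)$ for every closed ball $S$.
  \begin{enumerate}
  \item $T+A$ has the strict Br\o ndsted-Rockafellar property.
  \item If $\inner{x}{x^*}/\norm{x}\to\infty$ as $\norm{x}\to\infty$
    with $(x,x^*)\in T+A$, then $R(T+A)$ is strongly dense in $X^*$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $(x,x^*)$ satisfy \eqref{eq:enl} for $T+A$, and let $\eta>\eps$
  and $\lambda>0$. Choose $\mu,\gamma>0$ with $\eps/\lambda<\mu-\gamma$
  and $\mu+\gamma<\eta/\lambda$. Let $K$ be a closed ball centered at
  $x$, of radius at least $\lambda$, whose interior meets $D(T)$. Apply
  Theorem~\ref{th:vi} to $T$ and $A-x^*+\mu\,\partial\norm{\cdot-x}$.
  We get $(\bar x,\bar x^*)\in T+A$ with $\bar x\in K$, a subgradient
  $n$ of $\norm{\cdot-x}$ at $\bar x$, and $p\in\gamma B_{X^*}$, such
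  that
  \[
  \inner{y-\bar x}{\bar x^*-x^*+\mu n+p}\geq0\qquad\forall y\in K.
  \]
  Taking $y=x$ and using \eqref{eq:enl}, we have
  \[
  (\mu-\gamma)\norm{\bar x-x}\leq\inner{x-\bar x}{\bar x^*-x^*}\leq\eps.
  \]
  Hence $\norm{\bar x-x}<\lambda$. In particular $\bar x\in\inte K$, so
  $\norm{\bar x^*-x^*}=\norm{\mu n+p}<\eta/\lambda$.

  For item 2, take $y^*\in X^*$ and $\eps\in(0,1)$. Choose $r$ so large
  that the interior of $K=rB_X$ meets $D(T)$, and
  $\inner{x}{x^*-y^*}>r$ whenever $(x,x^*)\in T+A$ and $\norm{x}=r$.
  Apply Theorem~\ref{th:vi} to $T$ and $A-y^*$. Taking $y=0$ in
  \eqref{eq:vi}, we see that the solution $x$ is interior to $K$. So
  $\dist(y^*,R(T+A))\leq\eps$.
\end{proof}

We turn to the degree. A pair $(A,\Omega)$ is \emph{admissible} if
$\Omega\subset X$ is bounded and open, $A\in\Q(\overline\Omega)$, and
\[
\kappa(A,\Omega):=\dist(0,A(\partial\Omega))>0.
\]
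The first three properties below are Browder's axioms~\cite{Browder}.
The boundary conditions are stated with closures, since the image of a
closed set need not be closed.

\begin{theorem}\label{th:deg}
  There is exactly one integer-valued function $\deg$ on the admissible
  pairs with the following properties.
  \begin{enumerate}
  \item If $x_0\in\Omega$, then $\deg(J(\cdot-x_0),\Omega)=1$.
  \item If $\Omega_1,\Omega_2$ are disjoint open subsets of $\Omega$
    and $0$ is not in the strong closure of
    $A(\overline\Omega\setminus(\Omega_1\cup\Omega_2))$, then
    \[
    \deg(A,\Omega)=\deg(A,\Omega_1)+\deg(A,\Omega_2).
    \]
  \item If $H$ is a homotopy on $\overline\Omega$ and
    $\inf_t\kappa(H_t,\Omega)>0$, then $\deg(H_t,\Omega)$ does not
    depend on $t$.
  \end{enumerate}
  Moreover, for every admissible pair $(A,\Omega)$:
  \begin{enumerate}
    \setcounter{enumi}{3}
  \item If $\deg(A,\Omega)\neq0$, the strong closure of $A(\Omega)$
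    contains every $y^*$ with $\norm{y^*}<\kappa(A,\Omega)$.
  \item If $x_0\in\Omega$ and $\inner{x-x_0}{x^*}\geq0$ for all
    $x\in\partial\Omega$, $x^*\in A(x)$, then $\deg(A,\Omega)=1$.
  \item If $0\in\Omega=-\Omega$ and $A$ is odd on $\partial\Omega$,
    then $\deg(A,\Omega)$ is odd.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $(A,\Omega)$ be admissible. By Theorem~\ref{th:key}, with $K=X$
  and $S=\partial\Omega$, there are $P\in\Q(\overline\Omega)$ with
  \[
  \sup\{\norm{p}\;|\;p\in P(\overline\Omega)\}<\kappa(A,\Omega)
  \]
  and a guide $g$ of $A+P$ on $\partial\Omega$. Call any such pair
  $(P,g)$ a \emph{correction} of $(A,\Omega)$, and define
  \[
  \deg(A,\Omega)=d(g,\Omega).
  \]
  If $(P',g')$ is another correction, Corollary~\ref{cr:guide} applies
  to the homotopy $A+(1-t)P+tP'$ and gives $d(g,\Omega)=d(g',\Omega)$.
  So $\deg$ is well defined.

  In item 5, $P=\eta J(\cdot-x_0)$ with small $\eta>0$ and
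  $g\equiv x_0$ form a correction. This proves item 5, of which item 1
  is a special case.

  For item 2, let $S=\overline\Omega\setminus(\Omega_1\cup\Omega_2)$.
  This set contains the boundaries of $\Omega$, $\Omega_1$ and
  $\Omega_2$. Theorem~\ref{th:key}, with $K=X$ and
  $\eps<\dist(0,A(S))$, gives $P$ and a guide $g$ of $A+P$ on $S$. The
  pair $(P,g)$ is a correction for each of the three open sets, and $g$
  has no fixed point in $S$. Now use the additivity of $d$.

  For item 3, apply Theorem~\ref{th:key} to $H$ on $\partial\Omega$,
  with $K=X$ and $\eps<\inf_t\kappa(H_t,\Omega)$. Then $(P,g(t,\cdot))$
  is a correction of $(H_t,\Omega)$ for every $t$, and
  $d(g(t,\cdot),\Omega)$ is constant.

  For item 4, the homotopy $A-ty^*$ shows that
  $\deg(A-y^*,\Omega)\neq0$. By item 2 with
  $\Omega_1=\Omega_2=\emptyset$, the point $y^*$ is in the closure of
  $A(\overline\Omega)$. It is not in the closure of
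  $A(\partial\Omega)$, so it is in the closure of $A(\Omega)$.

  For item 6, take a correction $(P,g)$ with $P$ odd. Then
  $x\mapsto-g(-x)$ is also a guide of $A+P$, and so is the odd map
  $x\mapsto\frac12(g(x)-g(-x))$. Its degree is odd by
  Theorem~\ref{th:ls}.

  It remains to prove uniqueness. Let $\deg'$ satisfy items 1--3. For a
  compact map $g$ without fixed points on $\partial\Omega$, put
  \[
  d'(g,\Omega)=\deg'(J\circ(I-g),\Omega).
  \]
  If a compact map or a compact homotopy has no fixed point on a closed
  bounded set, then $\norm{x-g(t,x)}$ is bounded away from $0$ there.
  This and Proposition~\ref{pr:class}, item 3, show that $d'$ is well
  defined and has the three properties in Theorem~\ref{th:ls}. Hence
  $d'=d$. Now let $(P,g)$ be a correction of $(A,\Omega)$. The homotopy
  $A+tP$ gives $\deg'(A,\Omega)=\deg'(A+P,\Omega)$. Next, $g$ is a
  guide on $\partial\Omega$ both of $A+P$ and of $J\circ(I-g)$. So the
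  affine homotopy between these two operators is bounded away from $0$
  on $\partial\Omega$. Therefore
  \[
  \deg'(A,\Omega)=d'(g,\Omega)=d(g,\Omega)=\deg(A,\Omega).\qedhere
  \]
\end{proof}

\begin{corollary}\label{cr:deg}
  Let $T$ be of type (D), $\Omega$ bounded and open,
  $A\in\Q(\overline\Omega)$ and $\dist(0,(T+A)(\partial\Omega))>0$. For
  all large $M$ the pair $(T_M+A,\Omega)$ is admissible, and
  \[
  \deg(T+A,\Omega):=\deg(T_M+A,\Omega)
  \]
  does not depend on $M$ or on the choice of $T_M$ in
  Proposition~\ref{pr:trunc}. Items 2 and 3 of Theorem~\ref{th:deg}
  hold with $T+A$ and $T+H_t$ in place of $A$ and $H_t$. If
  $\deg(T+A,\Omega)\neq0$, then $0$ is in the strong closure of
  $(T+A)(\Omega)$. If $(x_0,x_0^*)\in T$ and $x_0\in\Omega$, then
  $\deg(T+J(\cdot-x_0)-x_0^*,\Omega)=1$.
\end{corollary}
\begin{proof}
  Let $L$ bound the norms of the elements of $A(\overline\Omega)$, and
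  let $M'\geq M>\max\{L+1,\dist(0,R(T))\}$. Suppose that
  \[
  u^*\in(1-t)T_M(x)+tT_{M'}(x),\qquad a^*\in A(x),\qquad
  \norm{u^*+a^*}<1.
  \]
  Then $\norm{u^*}<M$. By \eqref{eq:trunc} and monotonicity,
  $\inner{x-y}{u^*-y^*}\geq0$ for every $(y,y^*)\in T$ with
  $\norm{y^*}<M$. Theorem~\ref{th:facts}, item 3, gives $u^*\in T(x)$.
  Thus every element of norm less than $1$ of
  $((1-t)T_M+tT_{M'}+A)(x)$ belongs to $(T+A)(x)$. This gives
  admissibility and, by homotopy invariance, independence of the
  truncation. It also transfers items 2, 3 and 4 of
  Theorem~\ref{th:deg} from $T_M+A$ to $T+A$. The last assertion
  follows from item 5 of that theorem.
\end{proof}

Finally we show that, among maximal monotone operators, our hypotheses
cannot be weakened.

\begin{theorem}\label{th:char}
  For a maximal monotone operator $T$, the following are equivalent.
  \begin{enumerate}
  \item $T$ is of type (D).
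  \item For all large $M$ there is a monotone operator $T_M$ which
    satisfies \eqref{eq:trunc} and belongs to $\Q(S)$ for every closed
    bounded $S$.
  \item The conclusion of Theorem~\ref{th:vi}, item 2, holds for every
    $\eps>0$, every constant $A$, and every closed ball $K$ whose
    interior meets $D(T)$.
  \end{enumerate}
  If $\inte D(T)\neq\emptyset$, they are also equivalent to:
  \begin{enumerate}
    \setcounter{enumi}{3}
  \item $T$ has no descents.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Proposition~\ref{pr:trunc} shows that 1 implies 2. The proof of
  Theorem~\ref{th:vi} used nothing about $T$ except item 2, so 2
  implies 3. Assume item 3 and take $(x^*,x^{**})\in X^*\times X^{**}$.
  Let $A\equiv-x^*$ and $K=rB_X$, where $r>\norm{x^{**}}$ and
  $\inte K$ meets $D(T)$. For each $\eps>0$ there is $(y,y^*)\in T$
  with $\inner{z-y}{y^*-x^*}\geq-2r\eps$ for all $z\in K$. By
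  Goldstine's theorem this extends to $z=x^{**}$. So \eqref{eq:ni}
  holds, and $T$ is of type (D).

  Item 1 implies item 4 by Proposition~\ref{pr:class}. Assume now that
  $\inte D(T)\neq\emptyset$ and that $T$ has no descents. Translations
  of the graph preserve type (D) and, by Proposition~\ref{pr:class},
  the absence of descents. So, by Theorem~\ref{th:facts}, we may assume
  that $(0,0)\in T$ and that, for some $\rho,L>0$,
  \[
  \rho B_X\subset D(T),\qquad T(\rho B_X)\subset LB_{X^*}.
  \]
  Take $(x^*,x^{**})$ with $\gamma=\varphi_T^*(x^*,x^{**})<\infty$. We
  must prove that $\gamma\geq\inner{x^*}{x^{**}}$. For this we look for
  convex sets on which $T$ is bounded and whose weak$^*$ closures
  almost contain $x^{**}$.

  Define $\theta:X\to[0,\infty]$ by
  \[
  \theta(z)=\inf\Big\{\sum_i\lambda_i\inner{z_i}{z_i^*}\;\Big|\;
  (z_i,z_i^*)\in T,\ \lambda_i\geq0,\ \sum_i\lambda_i=1,\
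  \sum_i\lambda_iz_i=z\Big\},
  \]
  where the sums are finite. This function is convex, and
  \[
  \theta^*(w^*)=\varphi_T(0,w^*)\geq\inner{w^*}{x^{**}}-\gamma
  \qquad\forall w^*\in X^*.
  \]
  Let $\theta_1=\theta+\norm{\cdot}$. By Theorem~\ref{th:fen},
  $\theta_1^*(w^*)=\min_{\norm{v^*}\leq1}\theta^*(w^*-v^*)$, and
  therefore $\theta_1^{**}(x^{**})\leq\gamma+\norm{x^{**}}$. Fix
  \[
  r>\max\{\gamma+\norm{x^{**}},\;\rho L+\rho\},\qquad
  C=\overline{\{z\;|\;\theta_1(z)<r\}}.
  \]
  The set $C$ is closed and convex, and
  $\rho B_X\subset C\subset rB_X\cap\overline{D(T)}$. Since
  $\theta_1^{**}$ is the weak$^*$ lower semicontinuous hull of
  $\theta_1$ in $X^{**}$, the point $x^{**}$ lies in the weak$^*$
  closure of $C$.

  Let $\theta_1(z)<r$. Write $z=\sum\lambda_iz_i$ as above, with
  $\sum\lambda_i\inner{z_i}{z_i^*}<r$, and put
  $z^*=\sum\lambda_iz_i^*$. By monotonicity,
  \[
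  \inner{z-y}{y^*}+\inner{y}{z^*}\leq r\qquad\forall(y,y^*)\in T.
  \]
  Letting $y$ run over $\rho B_X$, we get
  $\rho\norm{z^*}\leq r+(r+\rho)L$. Using the same inequality again, we
  find a constant $N$ such that
  \begin{equation}\label{eq:N}
    \inner{z-y}{y^*}\leq N\qquad
    \forall z\in C,\ \forall(y,y^*)\in T\mbox{ with }\norm{y}\leq r.
  \end{equation}

  Fix $\lambda\in(0,1)$ and let $K=\lambda C$. If $y\in K$, then
  $y+(1-\lambda)\rho B_X\subset C$. Hence $y\in D(T)$ by
  Theorem~\ref{th:facts}, and $(1-\lambda)\rho\norm{y^*}\leq N$ for all
  $y^*\in T(y)$ by \eqref{eq:N}. So $T\in\Q(K)$. Given $\eps>0$, item 1
  of Theorem~\ref{th:vi}, applied to $T-\lambda x^*$, provides
  $(y,y^*)\in T$ such that
  \[
  \inner{z-y}{y^*-\lambda x^*}\geq-2r\eps\qquad\forall z\in K.
  \]
  This extends to $z=\lambda x^{**}$, which lies in the weak$^*$
  closure of $K$. Using the Fenchel-Young inequality for $\varphi_T$ at
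  $(y,y^*)$, and $\inner{y}{y^*}\geq0$, we obtain
  \begin{align*}
    \lambda^2\inner{x^*}{x^{**}}-2r\eps
    &\leq\lambda\big(\inner{y}{x^*}+\inner{y^*}{x^{**}}\big)
    -\inner{y}{y^*}\\
    &\leq\lambda\big(\gamma+\inner{y}{y^*}\big)-\inner{y}{y^*}
    \leq\lambda\gamma.
  \end{align*}
  Let $\eps\to0$ and then $\lambda\to1$. By Theorem~\ref{th:D}, $T$ is
  of type (D).
\end{proof}

\section{An Example and an Application}\label{sec:ex}

Without an interior point, item 4 of Theorem~\ref{th:char} does not
imply the other items, even for linear operators.

\begin{proposition}\label{pr:ex}
  There is a linear maximal monotone operator on $\ell^1$ which has no
  descents and is not of type (D).
\end{proposition}
\begin{proof}
  Let $\Sigma$ be the set of finite sequences of positive integers,
  including the empty one, and write $sk$ for $s$ followed by $k$.
  Choose $\rho_s>0$ with $\sum_{s\in\Sigma}1/\rho_s<\infty$. On the
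  countable set $\Gamma=\Sigma\times\N$ define a skew matrix $U$ by
  \[
  U_{(sk,l),(s,j)}=\rho_s=-U_{(s,j),(sk,l)}\qquad\mbox{if }j\leq k,
  \]
  all other entries being $0$. Each row and each column is bounded, so
  $Ux\in\R^\Gamma$ is defined for $x\in X=\ell^1(\Gamma)$. Let
  $T=\{(x,Ux)\;|\;Ux\in\ell^\infty(\Gamma)\}$. Put
  \[
  m_s(x)=\sum_jx_{s,j},\qquad
  p_{sk}(x)=\rho_s\sum_{j\leq k}x_{s,j},\qquad p_\emptyset(x)=0,
  \]
  so that $(Ux)_{s,j}=p_s(x)-\rho_s\sum_{k\geq j}m_{sk}(x)$. For
  $x\in D(T)$, letting $j\to\infty$ we get $|p_s(x)|\leq\norm{Ux}$.
  Letting $k\to\infty$ in $p_{sk}(x)$ we then get
  $|m_s(x)|\leq\norm{Ux}/\rho_s$. Summing first over $j$, we find that
  for $x,y\in D(T)$
  \begin{equation}\label{eq:form}
    \inner{y}{Ux}=\sum_{s\in\Sigma}
    \big(p_s(x)m_s(y)-p_s(y)m_s(x)\big),
  \end{equation}
  and the term of index $s$ is at most $2\norm{Ux}\,\norm{Uy}/\rho_s$
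  in absolute value. In particular $\inner{x}{Ux}=0$, so $T$ is
  monotone. If $(y,y^*)$ is monotonically related to $T$, testing
  against all multiples of $(e_i,Ue_i)$, $i\in\Gamma$, gives $y^*=Uy$.
  So $T$ is maximal monotone.

  A bounded sequence $(x_n,Ux_n)$ in $T$ has a subsequence along which
  every $p_s(x_n)$ and every $m_s(x_n)$ converges. Along it,
  $\inner{x_n-x_m}{Ux_m}\to0$ as $n,m\to\infty$, by \eqref{eq:form} and
  dominated convergence. So $T$ has no descents.

  Let $\widetilde T$ be the closure of $T$ in
  $\sigma(X^{**},X^*)\times\sigma(X^*,X)$, a linear subspace. As in the
  proof of Proposition~\ref{pr:class}, $\varphi_T^*(x^*,x^{**})\leq0$
  for $(x^{**},x^*)\in\widetilde T$. Let $\chi\in\ell^\infty(\Gamma)$
  be the characteristic function of $\{\emptyset\}\times\N$, and take
  limits along a free ultrafilter. As $j\to\infty$,
  \[
  (e_{\emptyset,j},Ue_{\emptyset,j})\to(\xi,0),\qquad
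  (e_{k,j},Ue_{k,j})\to
  \Big(\xi_k,-\rho_\emptyset\sum_{l\leq k}e_{\emptyset,l}\Big),
  \]
  where $\inner{\chi}{\xi}=1$ and $\inner{\chi}{\xi_k}=0$. Letting
  $k\to\infty$, we get $(\xi',-\rho_\emptyset\chi)\in\widetilde T$ with
  $\inner{\chi}{\xi'}=0$. So $(\xi'-\xi,-\rho_\emptyset\chi)$ belongs
  to $\widetilde T$ and has duality product $\rho_\emptyset>0$. By
  Theorem~\ref{th:D}, $T$ is not of type (D).
\end{proof}

Ekeland~\cite{Eke} used his variational principle to show that the
non-parametric Plateau problem is solvable in $W^{1,1}$ for a dense set
of small external forces. We obtain the same conclusion for equations
which are neither variational nor monotone.

Let $\mathcal O\subset\R^d$ be bounded and open. Let
$X=W_0^{1,1}(\mathcal O)$, with $\norm{u}=\int|\nabla u|$, and let
$c_0$ satisfy $\int|u|\leq c_0\norm{u}$ on $X$. Let $a(x,s,\xi)\in\R^d$
and $b(x,s,\xi)\in\R$ be Carath\'eodory functions on
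$\mathcal O\times\R\times\R^d$ such that $a(x,s,\cdot)$ is monotone and,
for some constants $c$ and $\beta$,
\[
|a|\leq1,\qquad a(x,s,\xi)\cdot\xi\geq|\xi|-c,\qquad
|b|\leq\beta<1/c_0.
\]
An example is $a=\xi/\sqrt{\mu(x,s)^2+|\xi|^2}$, with $0<\mu\leq c$.

\begin{theorem}
  Let $u_0\in W^{1,1}(\mathcal O)$. The set of $f\in X^*$ for which
  \[
  -\mathrm{div}\,a(x,w,\nabla w)+b(x,w,\nabla w)=f,\qquad
  w-u_0\in W_0^{1,1}(\mathcal O),
  \]
  has a weak solution contains a strongly dense subset of the ball
  $\{\norm{f}<1-\beta c_0\}$.
\end{theorem}
\begin{proof}
  Define $A:X\to X^*$ by
  \[
  \inner{v}{Au}=\int a(x,w,\nabla w)\cdot\nabla v+b(x,w,\nabla w)\,v,
  \qquad w=u_0+u.
  \]
  It has bounded range and, by dominated convergence, is
  strong-to-weak$^*$ continuous. We claim that it has no descents.

  Suppose that $(u_n,Au_n)$ satisfies \eqref{eq:desc}. Put
  $w_n=u_0+u_n$, $\xi_n=\nabla w_n$ and $a_n=a(x,w_n,\xi_n)$. By the
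  subsequence splitting lemma \cite[Section 5.2]{AK}, after passing to
  a subsequence there are sets $E_n$ with $|E_n|\to0$ such that the
  functions $g_n=\xi_n1_{\mathcal O\setminus E_n}$ are uniformly
  integrable. By Rellich's theorem and weak compactness, we may also
  assume that $w_n\to w$ in $L^1$ and almost everywhere, $g_n\to g$
  weakly in $L^1$, $a_n\to\bar a$ weak$^*$ in $L^\infty$, and
  $\int_{E_n}|\xi_n|\to\tau$. Since $|\bar a|\leq1$,
  \begin{equation}\label{eq:up}
    \limsup_n\int\bar a\cdot\xi_n\leq\int\bar a\cdot g+\tau.
  \end{equation}
  On the other hand, $\int_{E_m}a_m\cdot\xi_m\to\tau$ by the
  hypotheses on $a$. Monotonicity in $\xi$ gives
  \[
  \int a_m\cdot(g_m-g)\geq\int a(x,w_m,g)\cdot(g_m-g)-2\int_{E_m}|g|.
  \]
  The right hand side tends to $0$ by Egorov's theorem, because
  $a(x,w_m,g)$ converges boundedly almost everywhere, while $g_m-g$ is
  uniformly integrable and weakly null. Hence
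  \begin{equation}\label{eq:low}
    \liminf_m\int a_m\cdot\xi_m\geq\int\bar a\cdot g+\tau.
  \end{equation}
  By \eqref{eq:desc}, for $n<m$,
  \[
  \delta\leq\int a_m\cdot\xi_n-\int a_m\cdot\xi_m+\beta\int|w_n-w_m|.
  \]
  Let $m\to\infty$ and then $n\to\infty$. Using \eqref{eq:up} and
  \eqref{eq:low} we get $\delta\leq0$, a contradiction. This proves the
  claim, so $A\in\Q(K)$ for every closed ball $K$.

  Let $\sigma=1-\beta c_0-\norm{f}>0$. The hypotheses give
  $\inner{u}{Au-f}\geq\sigma\norm{u}-c'$, with $c'$ independent of $u$.
  Apply Theorem~\ref{th:vi} to $A-f$ on $K=rB_X$, with
  $\eps<\sigma/2$ and $r>2c'/\sigma$. Taking $y=0$ in \eqref{eq:vi}, we
  see that the solution $u$ is interior to $K$. Therefore
  $\norm{Au-f}\leq\eps$.
\end{proof}

\end{document}
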